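# Rigidity of the dispersion estimate for Schrödinger equations with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an asymptotically flat perturbation of the Laplacian in $\mathbb R^n$, $n\ge2$, can satisfy the dispersion estimate only if its metric is flat. This holds for short and long range perturbations, for every pair of dual exponents other than $(2,2)$, and even if a small loss of derivatives is allowed. The main point is a rigidity theorem of Hopf type: an asymptotically flat metric without conjugate points is flat, whatever its power rate of decay. The main tool is a global solution of the eikonal equation.

## 1. Introduction and statement of the results

This work determines the asymptotically flat metrics for which the Schrödinger group satisfies the dispersion estimate. Throughout, $n\geq2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We denote by $S^m$ the space of smooth functions, on $\mathbb R^n$ or near infinity, such that
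$$|\partial^\alpha a(x)|\le C_\alpha\langle x\rangle^{m-|\alpha|}\qquad\text{for all }\alpha\in\mathbb N^n. \tag{1.0.1}$$
We consider the operator
$$P=\sum_{j,k}D_j\,g^{jk}D_k+\sum_j(D_jb_j+b_jD_j)+V,\qquad D_j=-i\partial_j, \tag{1.0.2}$$
with real coefficients, and we assume that
$$g^{jk}-\delta_{jk}\in S^{-\sigma},\quad b_j\in S^{-\sigma}\ \text{ for some }\sigma>0,\qquad V\in L^\infty, \tag{1.0.3}$$
$$(g^{jk}(x))\text{ is symmetric and uniformly positive definite.} \tag{1.0.4}$$
Then $P$ is self-adjoint on $L^2$ with domain $H^2$. Let $g$ be the Riemannian metric inverse to $(g^{jk})$. The Hamiltonian flow $(x(t),\xi(t))$ of $p=\frac12\sum g^{jk}\xi_j\xi_k$ is the geodesic flow of $g$. It is *non trapping* if $|x(t)|\to\infty$ as $t\to\pm\infty$ whenever $\xi\ne0$.

For $2<r\le\infty$ we set $\kappa=\frac12-\frac1r$ and $\frac1{r'}=1-\frac1r$. The dispersion estimate with a loss of $s$ derivatives reads
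$$\|e^{-itP}u\|_{L^r}\le C|t|^{-n\kappa}\|\langle D\rangle^su\|_{L^{r'}},\qquad u\in\mathcal S(\mathbb R^n). \tag{1.0.5}$$
It holds with $s=0$ when $P=-\Delta$. Our main result is the following.

**Theorem 1.0.1.** *Assume (1.0.3), (1.0.4), and assume that $g$ is not flat. Let $2<r\le\infty$ and $0\le s<\kappa/3$.*

*(i) There are no constants $C,T>0$ such that (1.0.5) holds for $0<t\le T$.*

*(ii) Assume moreover that $\sigma>1$ and that the flow is non trapping. Then for each fixed $t\neq0$ with $|t|\,\|V\|_{L^\infty}\le\frac14$, there is no constant $C$ such that (1.0.5) holds.*

Thus in case (ii), if $V=0$, the kernel of $e^{-itP}$ is unbounded at every time. For smooth potentials we obtain a characterization.

**Corollary 1.0.2.** *Assume (1.0.3), (1.0.4), and that $V$ is smooth with bounded derivatives. The following are equivalent.*

*(a) The metric $g$ is flat.*

*(b) For small $|t|$ we have $\|e^{-itP}\|_{L^1\to L^\infty}\le C|t|^{-n/2}$.*

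*(c) For some $r>2$, (1.0.5) holds with $s=0$ for small $|t|$.*

Some smoothness of $V$ is needed for (b) when $n\ge4$, by Goldberg–Visan [GV].

These results rest on a theorem in Riemannian geometry. We call a complete manifold $(M,g)$ *asymptotically flat of order $\sigma$* if the complement of a compact set has a chart onto $\{|x|>R_0\}\subset\mathbb R^n$ in which $g_{jk}-\delta_{jk}\in S^{-\sigma}$.

**Theorem 1.0.3.** *Let $(M,g)$ be simply connected and asymptotically flat of some order $\sigma>0$. If $g$ has no conjugate points, then $(M,g)$ is isometric to Euclidean space.*

**Corollary 1.0.4.** *Let $(M,g)$ be complete, simply connected and without conjugate points. Let $\sigma>0$.*

*(i) Assume that $n\ge3$ and that the curvature tensor satisfies $|\nabla^j\mathrm{Rm}|\le C_j\langle\rho\rangle^{-2-j-\sigma}$ for all $j$, where $\rho$ is the distance to a point. Then $M$ is isometric to $\mathbb R^n$.*

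*(ii) Assume that outside a compact set $M=(R_0,\infty)\times Y$, with $(Y,k)$ a closed manifold, and that $g$ differs from the cone metric $d\rho^2+\rho^2k$ by a tensor whose $j$-th covariant derivative on the cone is $O(\rho^{-\sigma-j})$ for all $j$. Then $\operatorname{vol}Y\ge\operatorname{vol}S^{n-1}$, with equality only if $M$ is isometric to $\mathbb R^n$.*

Theorem 1.0.3 is false for $\sigma=0$. Indeed, take $d\rho^2+f(\rho)^2g_{S^{n-1}}$ with $f$ convex, $f=\rho$ near $0$ and $f'=1+\varepsilon$ near infinity. This metric has nonpositive curvature. The same example shows that Corollary 1.0.4 (i) is false for $n=2$. We do not know whether the exponent $\kappa/3$ is optimal.

The dispersion estimate is the usual source of Strichartz estimates [KT]. For non trapping metrics the latter were proved by Staffilani–Tataru [ST] for compactly supported perturbations, and by Robbiano–Zuily [RZ] under the hypotheses of Theorem 1.0.1 (ii). In [RZ] dispersion is obtained only after inserting cut-offs which separate outgoing from incoming points, and technical difficulties are given as the reason for not treating $e^{-itP}$ itself. The extensions to conic ends [HTW], to long range perturbations [BT, MMT] and to hyperbolic trapping [BGH, HSTZ] also work with localized estimates. Theorem 1.0.1 shows that, in the class (1.0.3), a localization is unavoidable for every non flat metric, however small the perturbation.

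It is well known that conjugate points enlarge the Schrödinger kernel. See Hassell–Wunsch [HW], and Jia–Zhang [JZ] for a recent study of the effect of focusing. Proposition 2.2.1 below is a quantitative form of this mechanism. The real question is whether conjugate points must occur.

For compactly supported perturbations they must, by Green–Gulliver [GG] when $n=2$ and by Croke [C] in general. Guillarmou–Mazzucchelli–Tzou [GMT] extended this to metrics which have a smooth expansion at infinity and approach the Euclidean one at a high order, depending on $n$. For $n=2$, Theorem 1.0.3 follows from the area growth theorem of Bangert–Emmerich [BE], which is also the model for Corollary 1.0.4 (ii). To our knowledge Theorem 1.0.3 is new for $n\ge3$, already in the class of [RZ]. Corollary 1.0.4 (i) is a gap theorem in the sense of Greene–Wu [GW]. These authors need no bound on the derivatives of the curvature, but they prescribe its sign.

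Here is an outline of the proof of Theorem 1.0.3. Since every geodesic minimizes length, it leaves at $+\infty$ in the direction in which it arrived from $-\infty$. This yields a solution $\varphi(x,\theta)$ of the eikonal equation, asymptotic to $x\cdot\theta$, which is defined on all of $M$ and is a symbol in every direction. Following an idea of Burago–Ivanov [BI1, BI2], we project $\varphi(x,\cdot)$ on the linear functions of $\theta$. We obtain a map $F:M\to\mathbb R^n$ which does not increase volume, and which preserves it only if it is an isometry.

With slow decay, a direct comparison of volumes produces errors which diverge at infinity. Two observations remove this difficulty. First, the volume lost by $F$ in a ball of radius $R$ is a boundary term *quadratic* in the perturbation. It is therefore $O(R^{n-2m})$ if the perturbation is of order $-m$. Second, in the coordinates given by $F$, the eikonal equation allows us to double $m$ repeatedly, until $m>n/2$. The linear fact behind this step is the injectivity of the X-ray transform on solenoidal tensors [Sh], of which we prove the version we need.

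Section 2 reduces Theorem 1.0.1 to Theorem 1.0.3 and Proposition 2.2.1. Theorem 1.0.3 is proved in Sections 3 and 4, and Proposition 2.2.1 in Section 5. Two technical proofs are placed in an Appendix.

## 2. Preliminaries and reduction to a geometric problem

### 2.1. Preliminaries

If $M$ is complete, simply connected and without conjugate points, its exponential maps are diffeomorphisms. Hence every geodesic minimizes length and leaves every compact set in both directions. The next lemma is classical, see [G].

**Lemma 2.1.1.** *Let $\gamma:\mathbb R\to M$ be a geodesic without conjugate points. A Jacobi field $J$ along $\gamma$ which vanishes at $0$ and is bounded on $[0,\infty)$ vanishes identically.*

**Proof.** The index form $I$ is nonnegative on compactly supported Lipschitz fields. Let $\chi\in C_0^\infty(\mathbb R)$ equal $1$ near $0$, and set $J_T=\mathbf 1_{t>0}\,\chi(t/T)J$. Then
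$$I(J_T,J_T)=T^{-2}\int_0^\infty\chi'(t/T)^2|J|^2\,dt=O(1/T).$$
For a fixed compactly supported field $Z$ and $T$ large, $I(J_T,Z)=-\langle J'(0),Z(0)\rangle$. The Cauchy–Schwarz inequality for $I$ gives $J'(0)=0$. ∎

**Lemma 2.1.2.** *Let $\mu>0$ and $K\ge0$. Assume that on an interval $[0,L]$,*
$$|y'|\le C\big(|\eta|+\langle t\rangle^{-1-\mu}|y|+K\big),\qquad|\eta'|\le C\langle t\rangle^{-1-\mu}\big(|\eta|+\langle t\rangle^{-1}|y|+K\big).$$
*Then $|\eta|+\langle t\rangle^{-1}|y|\le C'(|y(0)|+|\eta(0)|+K)$, with $C'$ independent of $L$.*

**Proof.** Let $N(t)=|y(0)|+K+\sup_{[0,t]}|\eta|$. Gronwall's lemma gives $|y|\le C\langle t\rangle N$. Then $|\eta'|\le C\langle t\rangle^{-1-\mu}N$, and we apply Gronwall's lemma again. ∎

The following facts are obtained by a dyadic decomposition, see [St, Chapter VI]. They hold uniformly with respect to parameters.

**Lemma 2.1.3.** *The Fourier transform of a symbol on $\mathbb R^n$ is smooth outside the origin, and rapidly decreasing at infinity with all its derivatives. If $0<m<n$, such a symbol $f$ belongs to $S^{-m}$ if and only if $\hat f\in L^1$ and*
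$$|\partial^\alpha\hat f(\eta)|\le C_\alpha|\eta|^{m-n-|\alpha|}\qquad\text{for }0<|\eta|\le1\text{ and all }\alpha .$$

The last two results are used only for the corollaries.

**Theorem 2.1.4** (Yajima [Y]). *Let $A\in S^{-\sigma}$, $\sigma>0$, be a real vector potential, and let $W$ be real and smooth with bounded derivatives. Then the kernel of $e^{-it((D+A)^2+W)}$ is $O(|t|^{-n/2})$ for small $|t|$.*

**Theorem 2.1.5** (Berger [B]). *A closed connected manifold of dimension $n-1$ whose injectivity radius is at least $\pi$ has volume at least $\operatorname{vol}S^{n-1}$. Equality holds only for the round unit sphere.*

### 2.2. Reduction to the existence of conjugate points

**Proposition 2.2.1.** *Let $P$ be as in (1.0.2)–(1.0.4), and let $2<r\le\infty$, $0\le s<1$, $T>0$. Let $(x(\tau),\xi(\tau))$, $-L\le\tau\le0$, be a unit speed geodesic whose end points are conjugate. Assume that, for some $c_0>0$ and $\mu>1$, we have $L\ge c_0$ and*
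$$|\partial^\alpha(g^{jk}-\delta_{jk})(x)|+|\partial^\alpha b_j(x)|\le A_\alpha\langle\tau\rangle^{-\mu-|\alpha|}\quad\text{if }|x-x(\tau)|\le c_0\langle\tau\rangle . \tag{2.2.1}$$
*Then there are $h_0,c>0$, depending on the geodesic only through $c_0,\mu,A_\alpha$, with the following property. If $0<h\le h_0$, and if $t=hL/2$ satisfies $t\le T$ and $t\|V\|_{L^\infty}\le\frac14$, there is $u\in\mathcal S\setminus\{0\}$ such that*
$$\|e^{-itP}u\|_{L^r}\ge c\,t^{-n\kappa}\,h^{s-\kappa/3}\,\|\langle D\rangle^su\|_{L^{r'}}. \tag{2.2.2}$$

Let us show how the results on $P$ follow.

**Proof of Theorem 1.0.1.** By Theorem 1.0.3 there is a unit speed geodesic $\gamma$ with conjugate points $\gamma(\tau_0),\gamma(\tau_1)$, where $\tau_0<\tau_1$.

(i) On this fixed segment (2.2.1) holds with $\mu=2$. Letting $h\to0$ in (2.2.2) contradicts (1.0.5).

(ii) Complex conjugation changes $t$ into $-t$ and $b_j$ into $-b_j$, so we may assume $t>0$. Since $\gamma$ escapes, Proposition 3.1.1 below gives $|\gamma(\tau)|\ge c|\tau|-C$. The curvature along $\gamma$ is therefore $O(|\tau|^{-2-\sigma})$. By Hardy's inequality there is $S>0$ such that the index form is positive on every compact subinterval of $(-\infty,-S]$. This half line then contains no pair of conjugate points.

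Let $a<\min(\tau_0,-S)$. By the Morse index theorem, $\gamma(a)$ has a conjugate point $\gamma(\tau_a)$ with $a<\tau_a\le\tau_1$, and necessarily $\tau_a\geq-S$. The segments $\tau\mapsto\gamma(\tau_a+\tau)$, $-L\le\tau\le0$, with $L=\tau_a-a$, satisfy (2.2.1) with $\mu=\sigma$, uniformly in $a$. We take $h=2t/L$ and let $a\to-\infty$ in (2.2.2). ∎

**Proof of Corollary 1.0.2.** It is clear that (b) implies (c), and (c) implies (a) by Theorem 1.0.1. Assume (a), with $\sigma<1$ as we may. Section 4 provides an isometry $F$ from $(\mathbb R^n,g)$ to Euclidean space with $F-x\in S^{1-\sigma}$. The unitary change of variables defined by $F$ is bounded and invertible on $L^1$ and $L^\infty$. It transforms $P$ into an operator to which Theorem 2.1.4 applies. ∎

## 3. Study of the flow

In Sections 3 and 4, $(M,g)$ is asymptotically flat of order $\sigma$. Without loss of generality $0<\sigma<1$. A function of $x$ and $\theta\in S^{n-1}$ is said to be in $S^m$ if all its $\theta$-derivatives are in $S^m$, uniformly in $\theta$.

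### 3.1. The forward flow from outgoing points

We call $(x,\xi)$ *outgoing* if $|x|\ge R$ and $x\cdot\xi\ge-\frac12|x||\xi|$. Estimates of the following type are standard, compare [RZ, Section 3] and [BT].

**Proposition 3.1.1.** *If $R$ is large enough, the flow from an outgoing point with $|\xi|=1$ satisfies $|x(t)|\ge c(|x|+t)$ for $t\ge0$. The limit $\omega_+(x,\xi)=\lim_{t\to+\infty}\xi(t)$ exists, is smooth, and satisfies*
$$|\partial_x^\alpha\partial_\xi^\beta(\omega_+(x,\xi)-\xi)|\le C_{\alpha\beta}|x|^{-\sigma-|\alpha|}. \tag{3.1.1}$$

**Proof.** See the Appendix, Section 6.1. ∎

A geodesic which escapes as $t\to+\infty$ has $\frac d{dt}|x(t)|^2\ge0$ for arbitrarily large $t$. It therefore reaches the interior of the outgoing set, and the proposition applies from that time on. The backward flow is treated by changing $\xi$ into $-\xi$.

### 3.2. The flow in the absence of conjugate points

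From now on $M$ is simply connected and has no conjugate points. All geodesics escape. Hence the maps $\omega_\pm=\lim_{t\to\pm\infty}\xi(t)$ are defined and smooth on $T^*M\setminus0$. They are invariant under the flow and homogeneous of degree one. Moreover
$$|\omega_\pm|=|\xi|_g,\qquad\omega_-(x,\xi)=-\omega_+(x,-\xi).$$

**Lemma 3.2.1.** *We have $\omega_+=\omega_-$.*

**Proof.** Let $|\xi|_g=1$. Then $x(\pm T)=\pm T\omega_\pm+o(T)$ as $T\to+\infty$. We join these two points by the straight segment, making a detour of bounded length if it meets $\{|x|\le R\}$. The $g$-length of this path is $T|\omega_++\omega_-|+o(T)$. Since the geodesic minimizes, this length is at least $2T$. Hence $|\omega_++\omega_-|\ge2$, and the two unit vectors coincide. ∎

We write $\omega=\omega_\pm$. If $|x|\ge R$, one of the points $(x,\pm\xi)$ is outgoing. Thus $\omega$ satisfies (3.1.1) for **all** unit vectors $\xi$. For large $|x|$, the map $\xi\mapsto\omega(x,\xi)$ is then a diffeomorphism of $\mathbb R^n\setminus0$. By the implicit function theorem its inverse $\Xi(x,\cdot)$ satisfies
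$$\Xi(x,\theta)-\theta\in S^{-\sigma}. \tag{3.2.1}$$

**Proposition 3.2.2.** *The map $(x,\xi)\mapsto(x,\omega(x,\xi))$ is a diffeomorphism from $T^*M\setminus0$ onto $M\times(\mathbb R^n\setminus0)$. Denote its inverse by $(x,\theta)\mapsto(x,\Xi(x,\theta))$. Then $\Xi(\cdot,\theta)$ is a closed $1$-form on $M$ for each $\theta$.*

**Proof.** Let $(\delta x(t),\delta\xi(t))$ be a solution of the linearized flow lying in $\ker d\omega$. For large $t$ we have $\xi(t)=\Xi(x(t),\omega)$ and $|x(t)|\geq ct$. Therefore, by (3.2.1),
$$\delta\xi=O(t^{-1-\sigma})|\delta x|,\qquad\tfrac d{dt}\delta x=O(t^{-1-\sigma})|\delta x|.$$
It follows that $\delta x$ is bounded and that $\delta\xi\to0$ as $t\to+\infty$.

Now $\delta x$ is a Jacobi field. If $\delta x(0)=0$, Lemma 2.1.1 shows that the solution is zero. So our map is a local diffeomorphism. It is proper, because $|\omega|=|\xi|_g$, and it is therefore a covering of a connected manifold. It has one sheet over the points with $|x|$ large, hence everywhere.

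The tangent space to the graph of $\Xi(\cdot,\theta)$ is $\ker d\omega$. The symplectic product of two solutions lying in $\ker d\omega$ is constant in time, and tends to $0$ by the above. Thus the graph is Lagrangian. ∎

## 4. The phase equation

### 4.1. The global phase

Since $M$ is simply connected, there is a unique function $\varphi(x,\theta)$ with $d_x\varphi=\Xi$ which vanishes at a fixed point of $M$. It is smooth on $M\times(\mathbb R^n\setminus0)$ and homogeneous of degree one in $\theta$. Integrating (3.2.1), we get
$$|d_x\varphi|_g=|\theta|,\qquad\varphi-x\cdot\theta\in S^{1-\sigma}. \tag{4.1.1}$$
Let $d\theta$ be the rotation invariant probability measure on $S^{n-1}$. We set
$$F(x)=n\int\theta\,\varphi(x,\theta)\,d\theta\in\mathbb R^n,\qquad w(x,\theta)=\varphi(x,\theta)-\theta\cdot F(x). \tag{4.1.2}$$
For each $x$, the function $w(x,\cdot)$ is orthogonal in $L^2(S^{n-1})$ to the linear functions. By (4.1.1), $F-x$ and $w$ belong to $S^{1-\sigma}$.

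Cutting off $F-x$ outside a large ball, we see that $F$ agrees near infinity with a diffeomorphism of $\mathbb R^n$ which preserves the classes $S^m$. We take $F$ as our new chart at infinity, and we still denote it by $x$. In this chart $g^{jk}=\delta_{jk}+H^{jk}$ and $\varphi=x\cdot\theta+w$, with $H,\nabla w\in S^{-\sigma}$. Here $\nabla$ is the gradient in $x$. For $|\theta|=1$ the eikonal equation (4.1.1) becomes
$$2\theta\cdot\nabla w+H(\theta,\theta)=-|\nabla w|^2-2H(\theta,\nabla w)-H(\nabla w,\nabla w). \tag{4.1.3}$$

### 4.2. Improvement of the decay

**Lemma 4.2.1.** *Let $\nu$ be a unit vector and $H$ a complex symmetric matrix. Let $v\in C^\infty(S^{n-1})$ be orthogonal to the linear functions, and set $q=2(\theta\cdot\nu)v+H(\theta,\theta)$. Then for every $k$,*
$$\|v\|_{C^k}+|H|\le C_k\|q\|_{C^{k+1}},$$
*with $C_k$ independent of $\nu$.*

**Proof.** Let $\pi$ be the orthogonal projection on $\nu^\perp$, and let $H_0(\theta)=H(\pi\theta,\pi\theta)$. On the equator $\theta\cdot\nu=0$ we have $q=H_0$. Hence $|H_0|\le C\|q\|_{C^0}$.

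We can write $H(\theta,\theta)=H_0(\theta)+2(\theta\cdot\nu)\ell(\theta)$ with $\ell$ linear. Then
$$2(\theta\cdot\nu)(v+\ell)=q-H_0 .$$
Since $\theta\cdot\nu$ vanishes simply on the equator, Taylor's formula gives $\|v+\ell\|_{C^k}\le C\|q\|_{C^{k+1}}$. Finally $\ell$ is the orthogonal projection of $v+\ell$ on the linear functions. So $\ell$, $v$ and $H$ all satisfy the bound. ∎

**Proposition 4.2.2.** *There is $m>n/2$ such that $H$ and $\nabla w$ belong to $S^{-m}$.*

**Proof.** Assume that $H,\nabla w\in S^{-m}$ with $0<m\le n/2$, and set $m'=\min(2m,3n/4)$. It is enough to prove that $H,\nabla w\in S^{-m'}$, since we can then iterate, starting from $m=\sigma$.

We multiply $w$ and $H$ by a cut-off function of $x$, equal to $1$ near infinity, so as to obtain symbols on $\mathbb R^n$. We keep the same names. The function $w$ is still orthogonal to the linear functions of $\theta$. By (4.1.3),
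$$2\theta\cdot\nabla w+H(\theta,\theta)=Q\in S^{-2m}\subset S^{-m'}.$$
We take the Fourier transform in $x$ and differentiate at $\eta\ne0$. This gives
$$2i(\theta\cdot\eta)\,\partial_\eta^\alpha\hat w+\partial_\eta^\alpha\hat H(\theta,\theta)=\partial^\alpha_\eta\hat Q-2i\sum_j\alpha_j\theta_j\,\partial_\eta^{\alpha-e_j}\hat w .$$
Lemma 4.2.1 applies with $\nu=\eta/|\eta|$ and $v=i|\eta|\,\partial_\eta^\alpha\hat w$. We use Lemma 2.1.3 for $Q$ and argue by induction on $|\alpha|$, for all $k$ at once. We obtain
$$|\eta|\,\|\partial_\eta^\alpha\hat w(\eta,\cdot)\|_{C^k}+|\partial_\eta^\alpha\hat H(\eta)|\le C_{\alpha,k}|\eta|^{m'-n-|\alpha|},\qquad0<|\eta|\le1 .$$
The Fourier transforms of $H$ and $\nabla w$ are integrable, because these symbols belong to $S^{-m}$. Lemma 2.1.3 now shows that they belong to $S^{-m'}$. ∎

### 4.3. End of the proof of Theorem 1.0.3

We return to the functions (4.1.2) on all of $M$. We orient $M$ by its chart at infinity. Let $dV$ be its volume form, and let $dz$ be that of $\mathbb R^n$. We set
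$$e(x)=\int|d_xw(x,\theta)|_g^2\,d\theta .$$

**Lemma 4.3.1.** *We have $F^*dz\le(1-e)\,dV$.*

**Proof.** By (4.1.1) and the orthogonality of $w$ to the linear functions,
$$1=\int|d_x\varphi|^2_g\,d\theta=\frac1n\sum_j|dF^j|_g^2+e .$$
By Hadamard's inequality and the inequality of the means, the Jacobian of $F$ is at most
$$\prod_j|dF^j|_g\le(1-e)^{n/2}\le1-e .\qquad∎$$

For $\theta\in S^{n-1}$ we define $Z_\theta:M\to\mathbb R^n$ by $Z_\theta(x)=\partial_\theta\varphi(x,\theta)$. The gradient is taken in $\theta\in\mathbb R^n\setminus0$.

**Lemma 4.3.2.** *We have $\int Z_\theta\,d\theta=F$ and $\int Z_\theta^*dz\;d\theta=dV$.*

**Proof.** The function $\partial_\theta\varphi$ is homogeneous of degree $0$. Its mean on the sphere is therefore its mean on the unit ball. By the divergence theorem this mean is $F$.

Let us work in positively oriented local coordinates. By Proposition 3.2.2 and (4.1.1), the map $\theta\mapsto d_x\varphi$ is a diffeomorphism from the punctured unit ball onto $\{0<|\xi|_g\le1\}$. The volume of this set is $\sqrt{\det g}$ times that of the unit ball. The Jacobian of the map is
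$$\det\partial_x\partial_\theta\varphi=\det\partial_xZ_\theta .$$
It is homogeneous of degree $0$, never vanishes, and is positive near infinity, hence everywhere. Its mean on the sphere is thus $\sqrt{\det g}$. ∎

Let $W_\theta=Z_\theta-F=\partial_\theta w$. We have $\int W_\theta\,d\theta=0$. By Proposition 4.2.2, $d_xW_\theta\in S^{-m}$ for some $m>n/2$. The two lemmas give
$$e\,dV\le\int\big((F+W_\theta)^*dz-F^*dz\big)\,d\theta . \tag{4.3.1}$$

We expand the right hand side in powers of $W_\theta$. The linear terms have mean zero in $\theta$. Each remaining term has the form $\pm\,dW_\theta^i\wedge\beta$, where $\beta$ is a product of $n-1$ forms $dF^j$ or $dW_\theta^j$, at least one of which is of the second kind. In particular $\beta$ is closed, and $|\beta|\le CR^{-m}$ on $\{|x|=R\}$.

Let $M_R$ be the compact region bounded by this sphere, and let $x_R$ be a point of the sphere. There we have $|W_\theta-W_\theta(x_R)|\le CR^{1-m}$. By Stokes' formula,
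$$\Big|\int_{M_R}dW^i_\theta\wedge\beta\Big|=\Big|\int_{|x|=R}\big(W_\theta^i-W^i_\theta(x_R)\big)\beta\Big|\le CR^{n-2m}.$$
Therefore (4.3.1) gives $\int_{M_R}e\,dV\le CR^{n-2m}$. This tends to $0$ as $R\to\infty$, so $e\equiv0$.

It follows that $d_x\varphi=\theta\cdot dF$, hence that $|\theta\cdot dF|_g=|\theta|$ for all $\theta$. Thus $F$ is a local isometry. Since $M$ is complete, $F$ is a covering of $\mathbb R^n$, and so it is an isometry. ∎

### 4.4. Proof of Corollary 1.0.4

(i) We show in the Appendix, Section 6.2, that $M$ is asymptotically flat. Theorem 1.0.3 then applies.

(ii) Since $M$ is diffeomorphic to $\mathbb R^n$, $Y$ is connected. The metrics $R^{-2}g$, transported by the dilation $\rho\mapsto R\rho$, converge smoothly on compact subsets of the punctured cone to the cone metric.

A geodesic segment of $Y$ of length less than $\pi$ is the projection of a geodesic segment of the punctured cone. The latter is a limit of rescaled geodesics of $M$, which minimize length. If the segment of $Y$ did not minimize, there would be a strictly shorter path in the punctured cone, hence also in $M$.

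So the injectivity radius of $Y$ is at least $\pi$, and Theorem 2.1.5 gives the inequality. If equality holds, $Y$ is the round unit sphere. Then $M$ is asymptotically flat, and Theorem 1.0.3 applies. ∎

## 5. The dispersion estimate at conjugate points

We prove Proposition 2.2.1 by propagating a squeezed Gaussian, as in [CR]. All constants below are uniform in the sense of the statement.

### 5.1. Choice of the Gaussian

Let $z(\tau)=(x(\tau),\xi(\tau))$. By (2.2.1) and Lemma 2.1.2, the linearized flow satisfies
$$|\delta\xi(\tau)|+\langle\tau\rangle^{-1}|\delta x(\tau)|\le C\big(|\delta x(0)|+|\delta\xi(0)|\big). \tag{5.1.1}$$
We write $\delta x(-L)=A\,\delta x(0)+B\,\delta\xi(0)$. Then $\|A\|+\|B\|\le CL$.

Since the end points are conjugate, there is a unit vector $v$ with $B^Tv=0$. The linearized flow is symplectic, so $A^Tv\ne0$ and $AB^T=BA^T$. The unit vector $v_0=A^Tv/|A^Tv|$ therefore satisfies $Bv_0=0$.

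We set $a=\varepsilon h^{1/3}$, where $\varepsilon>0$ will be fixed later. For small $h$ we have $h\le a^2$. With $y=x-x(0)$, we define
$$u(0,x)=c_h\exp\Big(\frac ih\,\xi(0)\cdot y-\frac{a^2(y\cdot v_0)^2}{2h^2}-\frac{|y|^2-(y\cdot v_0)^2}{2h}\Big),\qquad\|u(0)\|_{L^2}=1 .$$
In this state the position $x$ and the momentum $hD$ are uncorrelated. Their variances are respectively $h^2/2a^2$ and $a^2/2$ along $v_0$. Both are $h/2$ in the directions orthogonal to $v_0$.

### 5.2. Propagation

In the semiclassical Weyl quantization we have
$$\tfrac12h^2P=p^w+h\,p_1^w+\tfrac12h^2V+h^2V_1,\qquad p_1=b(x)\cdot\xi,$$
where $V_1$ is a combination of second derivatives of the $g^{jk}$. Let $p_2(\tau,\cdot)$ be the Taylor polynomial of degree two of $p$ at $z(\tau)$. Let $u(\tau)$ solve
$$ih\,\partial_\tau u=\big(p_2^w+h\,p_1(z(\tau))\big)u .$$
This Hamiltonian is a polynomial of degree two. Hence $u(\tau)$ is a normalized Gaussian centered at $z(\tau)$, and its covariance in phase space is transported by the linearized flow.

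Set $Y=x-x(\tau)$. By (5.1.1) and Wick's formula for Gaussian moments,
$$\big\||Y|^j(hD-\xi(\tau))^\beta u(\tau)\big\|_{L^2}\le C_{j\beta}\,(\langle\tau\rangle a)^j\,a^{|\beta|}. \tag{5.2.1}$$

We can write $p-p_2=\sum_{|\beta|\le2}c_\beta(x)(\xi-\xi(\tau))^\beta$. For $|Y|\le c_0\langle\tau\rangle$, Taylor's formula and (2.2.1) give
$$|c_\beta(x)|\le C\langle\tau\rangle^{-\mu-3+|\beta|}\,|Y|^{3-|\beta|},$$
together with the corresponding bounds on the derivatives. By (5.2.1), each term of $(p-p_2)^wu$ is then $O(\langle\tau\rangle^{-\mu}a^3)$. The terms due to the Weyl ordering are no larger, since $h\le a^2$. The region $|Y|\ge c_0\langle\tau\rangle$ contributes $O(h^\infty)$, by (5.2.1) with $j$ large and because $L\le2T/h$.

In the same way $(p_1-p_1(z(\tau)))^wu$ is $O(\langle\tau\rangle^{-\mu}a)$ and $V_1u$ is $O(\langle\tau\rangle^{-\mu})$, modulo $O(h^\infty)$. Altogether,
$$\big\|\big(ih\partial_\tau-\tfrac12h^2P\big)u\big\|_{L^2}\le C\langle\tau\rangle^{-\mu}(a^3+ha)+\tfrac12h^2\|V\|_{L^\infty}+O(h^\infty).$$
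Since $\mu>1$ and $t=hL/2$, Duhamel's formula yields
$$\|e^{-itP}u(-L)-u(0)\|_{L^2}\le C(\varepsilon^3+a)+t\|V\|_{L^\infty}+O(h^\infty).$$
We fix $\varepsilon$, then $h_0$, so that the right hand side is at most $\frac12$. Then
$$\tfrac12\le\big|\big(e^{-itP}u(-L),u(0)\big)\big|\le\|e^{-itP}u(-L)\|_{L^r}\,\|u(0)\|_{L^{r'}}. \tag{5.2.2}$$

### 5.3. End of the proof of Proposition 2.2.1

Let $\Sigma_\tau$ be the covariance matrix of the density $|u(\tau)|^2$. Then
$$\|u(\tau)\|_{L^{r'}}=c_{n,r}(\det\Sigma_\tau)^{\kappa/2},\qquad\det\Sigma_0=2^{-n}h^n\,\frac h{a^2}.$$
We have $\Sigma_{-L}=A\Sigma_0A^T+B\Pi_0B^T$, where $\Pi_0$ is the covariance of the momentum at $\tau=0$. Since $Bv_0=0$, the large variance $a^2/2$ does not contribute, and $\|\Sigma_{-L}\|\le CL^2h$. Since $B^Tv=0$ and $A^Tv$ is parallel to $v_0$,
$$v\cdot\Sigma_{-L}v=|A^Tv|^2\frac{h^2}{2a^2}\le CL^2h\,\frac h{a^2}.$$
Hadamard's inequality gives $\det\Sigma_{-L}\le C(L^2h)^n\,h/a^2$. As $h/a^2=\varepsilon^{-2}h^{1/3}$, we obtain
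$$\|u(0)\|_{L^{r'}}\|u(-L)\|_{L^{r'}}\le C\,t^{n\kappa}h^{\kappa/3}. \tag{5.3.1}$$

Let $u=u(-L)$. Each $hD_ju$ is the product of $u$ by an affine function, and is bounded in $L^2$ by (5.2.1). The moments of an affine function with respect to a Gaussian are all comparable. Hence $\|\nabla u\|_{L^{r'}}\le Ch^{-1}\|u\|_{L^{r'}}$. For $0\le s<1$, a Littlewood–Paley decomposition then gives
$$\|\langle D\rangle^su\|_{L^{r'}}\le Ch^{-s}\|u\|_{L^{r'}}.$$
Together with (5.2.2) and (5.3.1), this proves (2.2.2). ∎

## 6. Appendix

### 6.1. Proof of Proposition 3.1.1

We rescale $x$ and $t$ by $\lambda$, the modulus of the initial point. The Hamiltonian becomes $\frac12|\xi|^2+q$, where for $|x|\geq R_0/\lambda$ and bounded $\xi$,
$$|\partial_x^\alpha\partial_\xi^\beta q|\le C_{\alpha\beta}\lambda^{-\sigma}|x|^{-\sigma-|\alpha|}.$$
The initial data lie in the set $\{|x|=|\xi|=1,\ x\cdot\xi\ge-\frac12\}$. In a fixed neighborhood of this set, $|x+t\xi|\ge2c(1+t)$ for $t\ge0$.

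We write $x(t)=x+t\xi+y(t)$ and $\xi(t)=\xi+\zeta(t)$. The equations of the flow become
$$\zeta(t)=-\int_0^t\partial_xq\,dt',\qquad y(t)=\int_0^t\Big(\partial_\xi q-\int_0^{t'}\partial_xq\,dt''\Big)dt',$$
where $q$ is evaluated along the path.

Consider the right hand sides on the ball of radius $c$ in the space of continuous $(y,\zeta)$ with norm $\sup_{t\geq0}\big(|\zeta|+(1+t)^{-1}|y|\big)$. On this ball $|x(t)|\ge c(1+t)$. Each derivative of $q$ in $x$ gains a factor $(1+t)^{-1}$, and $(1+t)^{-1-\sigma}$ is integrable. The right hand sides therefore define a smooth map which is $O(\lambda^{-\sigma})$, together with all its derivatives in $(x,\xi,y,\zeta)$.

For large $\lambda$ this map is a contraction. Its fixed point is smooth in $(x,\xi)$, with all derivatives $O(\lambda^{-\sigma})$. The same is then true of $\omega_+-\xi=-\int_0^\infty\partial_xq\,dt$. Returning to the original variables we obtain (3.1.1). ∎

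### 6.2. Coordinates at infinity in Corollary 1.0.4 (i)

We may assume $\sigma<1$. We use the global polar coordinates $(\rho,v)\in(0,\infty)\times S^{n-1}$, and the orthonormal frame obtained by radial parallel transport. The dual coframe is $v\,d\rho+\vartheta$, and we denote the connection matrix by $\Gamma$. Both $\vartheta$ and $\Gamma$ are $1$-forms on $S^{n-1}$, depending on $\rho$ and vanishing at $\rho=0$.

Let $K_j$ denote the components of $\nabla^j\mathrm{Rm}$ in this frame, and let $*$ denote contractions with constant coefficients. The structure equations read
$$\partial_\rho\vartheta=dv+\Gamma v,\qquad\partial_\rho\Gamma=K_0*v*\vartheta,$$
$$\partial_\rho K_j=K_{j+1}*v,\qquad d_vK_j=K_{j+1}*\vartheta+K_j*\Gamma .$$
We claim that for all $\alpha$ and $j$,
$$|\partial_v^\alpha K_j|\le C\langle\rho\rangle^{-2-j-\sigma},\qquad|\partial_v^\alpha\vartheta|\le C\langle\rho\rangle,\qquad|\partial_v^\alpha\Gamma|\le C .$$
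We argue by induction on $|\alpha|$. The first bound follows from the hypothesis and the last structure equation, which involves only derivatives of lower order. The other two then follow from Lemma 2.1.2, applied to $(\partial_v^\alpha\vartheta,\partial_v^\alpha\Gamma)$.

Integrating the first two structure equations, we find a smooth form $\vartheta_\infty$ such that
$$\vartheta=\rho\,\vartheta_\infty+O(\rho^{1-\sigma}),\qquad\partial_\rho\vartheta=\vartheta_\infty+O(\rho^{-\sigma}).$$
These estimates persist under the derivations $\partial_v$ and $\rho\partial_\rho$.

Let $X\ne0$ be tangent to $S^{n-1}$. Then $J=\vartheta(X)$ is a nonzero Jacobi field vanishing at $\rho=0$. Suppose that $\vartheta_\infty(X)=0$. Then $J'\to0$ and $|J''|\le C\rho^{-2-\sigma}|J|$. Integrating from infinity, a bound $J=O(\rho^\delta)$ with $\delta<1$ gives $J'=O(\rho^{\delta-1-\sigma})$. After finitely many steps we find that $J$ is bounded, which contradicts Lemma 2.1.1.

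Thus $k=|\vartheta_\infty|^2$ is a metric on $S^{n-1}$. By Gauss' lemma,
$$g=d\rho^2+\rho^2\big(k+O(\rho^{-\sigma})\big),$$
again with all derivatives. Since $\rho^2\mathrm{Rm}\to0$, the cone over $k$ is flat. As $n\ge3$, the metric $k$ has constant curvature $1$ and $S^{n-1}$ is simply connected. So $k$ is isometric to the round metric, and $g$ is asymptotically flat of order $\sigma$. ∎
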